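\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}

\title[The Least-Area Tetrahedral Tile]{A Short Proof for the Least-Area Tetrahedral Tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Bongiovanni, Diaz, Kakkar, and Sothanaphan that the Sommerville No.~1 has less surface area than any other face-to-face tetrahedral tile of the same volume, mirror images allowed. No classification of tiles is needed.
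\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bongiovanni, Diaz, Kakkar, and Sothanaphan \cite{BDKS} proved that the most economical tetrahedron to tile space face-to-face is the Sommerville No.~1, which has two opposite edges of length $2$ and four edges of length $\sqrt3$. Their proof combines the classification of orientation-preserving tiles with computer searches, one of which runs through 2074 cases. We prove the same theorem by hand and from first principles.

\begin{theorem}[Thm.~\ref{thm:main}]
Among tetrahedra of unit volume that tile space face-to-face, with reflected copies allowed, the Sommerville No.~1 is the unique minimizer of surface area.
\end{theorem}

The proof turns on a condition that involves neither area nor tilings. Call a tetrahedron \emph{plump} if the squared cosines of its six dihedral angles add up to less than $1$ and every two of these angles add up to less than $\pi$. The regular tetrahedron is plump, and the Sommerville No.~1 is on the borderline of both requirements. We show two things.
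\begin{enumerate}
\item Every other tetrahedron that matches or beats the Sommerville No.~1 is plump (Thm.~\ref{thm:iso}).
\item No plump tetrahedron tiles face-to-face (Thm.~\ref{thm:notile}).
\end{enumerate}

The first statement comes from the Gram matrix of the face normals. For the second, any four dihedral angles of a plump tetrahedron average more than $\pi/3$. But a parity argument finds four edges that are always surrounded by at least six tiles, and this forces an average of at most $\pi/3$. Two kinds of tetrahedra escape the parity argument, and trigonometry disposes of them. The only numerical work is to locate two angles to within a degree.

\subsection*{Outline of paper}
Section~\ref{sec:tet} fixes notation, and Section~\ref{sec:prev} describes earlier work and what we take from it. Section~\ref{sec:stars} studies the tiles around an edge. Section~\ref{sec:iso} proves statement (1), and Section~\ref{sec:notile} proves statement (2). Section~\ref{sec:best} puts them together.

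\section{Tetrahedra and Tilings}
\label{sec:tet}

Section~\ref{sec:tet} gives the definitions and a few elementary facts.

Throughout, $T$ is a tetrahedron with volume $V$ and surface area $S$. The ratio $S^3/V^2$ is unchanged by scaling. The dihedral angle at an edge $e$ is $\theta_e$. Two distinct edges are \emph{adjacent} if they share a vertex and \emph{opposite} otherwise. We say that $T$ \emph{tiles} if $\R^3$ is a union of congruent copies of $T$, mirror images allowed, any two of which are disjoint or meet in a vertex, edge, or face of both.

The faces $F_1,\dots,F_4$ have areas $\abs{F_i}$ and outward unit normals $\nu_i$. Thus $\sum\abs{F_i}\nu_i=0$, and $\nu_i\cdot\nu_j=-\cos\theta_e$ for $e=F_i\cap F_j$. The dihedral angles determine the normals up to an orthogonal map, and hence determine $T$ up to similarity. If the vertices are $A,B,C,D$, then the edges at $A$ span a spherical triangle with angles $\theta_{AB},\theta_{AC},\theta_{AD}$ and opposite sides $\angle CAD,\angle BAD,\angle BAC$. The spherical law of cosines reads
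\begin{equation}
\label{eq:sph}
\cos\theta_{AB}=\frac{\cos\angle CAD-\cos\angle BAC\,\cos\angle BAD}{\sin\angle BAC\,\sin\angle BAD}.
\end{equation}

\begin{definition}
The tetrahedron $T$ is \emph{plump} if
\begin{enumerate}
\item[(P1)] $\sum_e\cos^2\theta_e<1$, and
\item[(P2)] $\theta_e+\theta_f<\pi$ for any two distinct edges $e$ and $f$.
\end{enumerate}
It is a \emph{tripod} if the three edges at some vertex have the same length. It is a \emph{zigzag} if its vertices can be named so that $AB=BC=CD\neq CA=AD=DB$.
\end{definition}

By (P2), a plump tetrahedron has at most one dihedral angle that is not acute. Condition (P1) has the following consequence.

\begin{lemma}
\label{lem:four}
The dihedral angles at any four edges of a plump tetrahedron have mean greater than $\pi/3$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in(0,\pi)$ satisfy $\cos^2\alpha+\cos^2\beta<1$. The left side equals $1+\cos(\alpha+\beta)\cos(\alpha-\beta)$, and $\cos(\alpha+\beta)<\cos(\alpha-\beta)$. So $\cos(\alpha+\beta)<0$, and
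\[
\cos^2\alpha+\cos^2\beta\geq1+\cos(\alpha+\beta)=2\cos^2\frac{\alpha+\beta}{2}.
\]
Apply this to two of the four angles, then to the other two, and then to the two resulting means. By (P1), the mean $\mu$ of all four satisfies $4\cos^2\mu<1$.
\end{proof}

\section{Previous Literature}
\label{sec:prev}

Section~\ref{sec:prev} records the sources of the problem and of some of our tools. Everything that the proof needs is proved in this paper.

\subsection*{Sommerville, Edmonds, and Gallagher et al.}
Sommerville \cite{So} found four tetrahedral tiles, and the name No.~1 follows Goldberg \cite{Gol}. Edmonds \cite{Ed} finished Sommerville's argument that there are no other orientation-preserving tiles. The case that Sommerville had overlooked is the one we call a zigzag. Gallagher \emph{et al.}\ \cite{Gal} compared the four tiles and found that the No.~1 has the least area. We recall the classical reason why it tiles.

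\begin{prop}
\label{prop:som}
The Sommerville No.~1 tiles and has $S^3/V^2=288\sqrt2$. Its dihedral angles are $\pi/2$ at two opposite edges and $\pi/3$ at the other four.
\end{prop}

\begin{proof}
The planes on which one of $x\pm y$, $y\pm z$, $z\pm x$ lies in $2\Z$ cut space into cells that meet face-to-face. Reflection in any of these planes preserves the family, so all cells are congruent. One cell is the tetrahedron $\abs z\leq y\leq\min(x,2-x)$, with vertices $(0,0,0)$, $(2,0,0)$, and $(1,1,\pm1)$. This is the Sommerville No.~1. It has the stated angles, $V=2/3$, and $S=4\sqrt2$.
\end{proof}

\subsection*{Bongiovanni, Diaz, Kakkar, and Sothanaphan}
The proof in \cite{BDKS} is the only earlier one known to us. It sorts tetrahedra into 25 types by their equal edges and extracts linear equations for the dihedral angles from \emph{edge-length graphs}. A lower bound of about $36.6^\circ$ on the dihedral angles of a competitor then makes the search finite. We keep two of its ideas. The first is to let a small area restrict the angles, starting from a volume formula equivalent to \eqref{eq:sine} below. The second is to use edge lengths to control the parity of the number of tiles around an edge. In their language, Lemma~\ref{lem:odd} limits when an edge-length graph can have a closed walk of odd length.

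\subsection*{Other sources}
Lemma~\ref{lem:avg} is a face-to-face form of the linear programming criterion of Chentouf and Sun \cite[Sect.~2.3]{CS}. The same kind of count in a large ball lies behind Debrunner's theorem \cite{De} that tiles have Dehn invariant zero. Formula \eqref{eq:sine} is the law of sines for a tetrahedron; see Eriksson \cite{Er}. Trace and determinant inequalities for the face normals of a simplex are an established route to isoperimetric inequalities; see for example \cite{LRS}.

\section{Edge Stars}
\label{sec:stars}

Section~\ref{sec:stars} proves three lemmas about the tiles around an edge. Fix a tiling by $T$, and for each tile fix an isometry onto $T$.

\begin{definition}
Let $PQ$ be an edge of the tiling. The tiles that contain it form a ring of tetrahedra $PQR_iR_{i+1}$, with $i$ taken modulo some $n\geq3$. In the $i$th tile, $PQ$ corresponds to an edge $e_i$ of $T$. The list $(e_1,\dots,e_n)$ is the \emph{star} of $PQ$. Its \emph{valence} is $n$, and its \emph{length} is the common length of the $e_i$.
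\end{definition}

Every edge of $T$ occurs in some star, and in every star $\theta_{e_1}+\dots+\theta_{e_n}=2\pi$. In particular, a star whose angles all lie strictly between $\pi/3$ and $\pi/2$ has valence five.

\begin{lemma}
\label{lem:avg}
Let $w$ be a real function on the six edges of $T$. If $w(e_1)+\dots+w(e_n)\geq0$ for every star, then $\sum_e w(e)\geq0$.
\end{lemma}

\begin{proof}
Take a ball of large radius $r$. Sum $w$ over all pairs consisting of a tile and an edge of that tile which meets the ball. Grouping the terms into stars shows that the total is nonnegative. Now group them by tiles. Each tile inside the ball contributes $\sum_e w(e)$, and the number of these tiles grows like $r^3$. Any other contributing tile meets the boundary sphere, so together those contribute $O(r^2)$. Let $r\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:val4}
If $T$ is plump, then all angles in a star of valence four equal $\pi/2$.
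\end{lemma}

\begin{proof}
Project orthogonally along $PQ$, sending $P$ and $Q$ to the origin and $R_i$ to $v_i$, in counterclockwise order. The tiles have equal volumes, so $\det(v_i,v_{i+1})$ is independent of $i$. Therefore
\[
\det(v_1+v_3,v_2)=\det(v_1+v_3,v_4)=0.
\]
Either $v_1+v_3=0$, or $v_2$ and $v_4$ are parallel. In both cases the four angles split into two pairs, each with sum $\pi$. By (P2), the two angles of a pair come from the same edge of $T$, so they are right angles.
\end{proof}

The last lemma says that odd valence requires a mirror symmetry, except for tripods and zigzags.

\begin{lemma}
\label{lem:odd}
Suppose that $T$ is neither a tripod nor a zigzag, and that some star of length $a$ has odd valence. Then no two edges of $T$ of length $a$ are adjacent, and the vertices of $T$ can be named so that $AC=AD$ and $BC=BD$.
\end{lemma}

\begin{proof}
Call an edge of length $b$ a \emph{$b$-edge}. For every length $b$, we claim:
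\begin{enumerate}
\item[(i)] some $a$-edge of $T$ is adjacent to an even number of $b$-edges;
\item[(ii)] at some endpoint of some $a$-edge of $T$, both or neither of the other two edges are $b$-edges.
\end{enumerate}
Indeed, for integers $k_i$ indexed modulo an odd number $n$, the $n$ sums $k_i+k_{i+1}$ have an even total, so one of them is even. For (i), let $k_i$ count the $b$-edges among $PR_i$ and $QR_i$. For (ii), count only $PR_i$.

Suppose that two $a$-edges are adjacent. Since $T$ is not a tripod, the $a$-edges form a cycle, a path with two edges, or a path with three edges. A cycle violates (ii) with $b=a$, and a path with two edges violates (i) with $b=a$. So let the $a$-edges be $AB$, $BC$, and $CD$. If $AC\neq BD$, then one of these two edges is the only edge of its length. It is adjacent to all three $a$-edges, which violates (i). If $AC=BD\neq AD$, then each vertex lies on exactly one edge of length $b=AC$, which violates (ii). If $AC=BD=AD$, then $T$ is a zigzag. This proves the first assertion.

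Hence $T$ has one $a$-edge or two opposite ones. Either way, each $a$-edge is adjacent to the same four edges, which form a cycle. By (i), every length occurs in this cycle an even number of times. By (ii), the lengths around the cycle are not $b,c,b,c$ with $b\neq c$. So they are $b,b,c,c$, possibly with $b=c$. This is the second assertion.
\end{proof}

\section{Isoperimetry}
\label{sec:iso}

Section~\ref{sec:iso} shows that every competitor to the Sommerville No.~1 is plump. Here $T$ is not assumed to tile. For $\{i,j,k,l\}=\{1,2,3,4\}$, set
\[
\delta_i=\abs{\det(\nu_j,\nu_k,\nu_l)},\qquad \Delta=\delta_1+\delta_2+\delta_3+\delta_4.
\]
Since $\sum\abs{F_i}\nu_i=0$, the tetrahedron with vertices $\nu_1,\dots,\nu_4$ contains the origin. So $\Delta$ is six times its volume. We first bound $\Delta$ from below and from above.

\begin{lemma}
\label{lem:lower}
If $S^3/V^2\leq288\sqrt2$, then $\Delta^2\geq8$, and $\Delta^2=8$ only if all faces of $T$ have the same area.
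\end{lemma}

\begin{proof}
Let $p,q,r$ be the edge vectors at the vertex opposite $F_i$. Up to sign and order, the vectors $2\abs{F_j}\nu_j$ with $j\neq i$ are $p\times q$, $q\times r$, and $r\times p$. Their determinant is $\det(p,q,r)^2=36V^2$, so
\begin{equation}
\label{eq:sine}
\abs{F_j}\abs{F_k}\abs{F_l}\,\delta_i=\tfrac92V^2.
\end{equation}
Solving for $\delta_i$, summing, and using the arithmetic-geometric mean inequality gives
\[
\Delta=\frac{9V^2S}{2\abs{F_1}\abs{F_2}\abs{F_3}\abs{F_4}}\geq\frac{1152\,V^2}{S^3}\geq2\sqrt2.
\]
The first inequality is strict unless the four areas agree.
\end{proof}

\begin{lemma}
\label{lem:upper}
If (P2) fails, then $\Delta^2\leq8$.
\end{lemma}

\begin{proof}
There are distinct edges $e,f$ with $\theta_e+\theta_f\geq\pi$, that is, with $\cos\theta_e+\cos\theta_f\leq0$. Put $m=(\nu_1+\nu_2)/2$ and $m'=(\nu_3+\nu_4)/2$. Note that $\abs{\nu_1-\nu_2}^2=4(1-\abs m^2)$, and likewise for $m'$.

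If $e$ and $f$ are opposite, number the faces so that $e=F_1\cap F_2$ and $f=F_3\cap F_4$. Then $x=\abs m^2+\abs{m'}^2=1-(\cos\theta_e+\cos\theta_f)/2$ lies in $[1,2]$. Hence
\[
\Delta=\abs{\det(\nu_1-\nu_2,\ \nu_3-\nu_4,\ m-m')}\leq\frac{\abs{\nu_1-\nu_2}^2+\abs{\nu_3-\nu_4}^2}{2}\,\abs{m-m'}\leq2(2-x)\sqrt{2x}.
\]
Since $x(2-x)\leq1$ and $2-x\leq1$, we get $\Delta^2\leq8$.

If $e$ and $f$ are adjacent, number the faces so that $e=F_1\cap F_3$ and $f=F_2\cap F_3$. Then $\nu_3\cdot m\geq0$. With $s=\abs m$, this gives $\abs{\nu_3-m}\leq\sqrt{1+s^2}$, and so
\begin{align*}
\Delta&=\abs{\det(\nu_1-\nu_2,\ \nu_3-m,\ \nu_4-m)}\\
&=\abs{\det(\nu_1-\nu_2,\ \nu_3-m,\ \nu_4)-\det(\nu_1-\nu_2,\ \nu_3,\ m)}\\
&\leq2\sqrt{1-s^2}\,\bigl(\sqrt{1+s^2}+s\bigr).
\end{align*}
By the Cauchy--Schwarz inequality, $(\sqrt{1+s^2}+s)^2\leq3\bigl(\tfrac12(1+s^2)+s^2\bigr)$. Therefore
\[
\Delta^2\leq6(1-s^2)(1+3s^2)=8-2(1-3s^2)^2\leq8.\qedhere
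\]
\end{proof}

\begin{theorem}
\label{thm:iso}
A tetrahedron with $S^3/V^2\leq288\sqrt2$ is either plump or similar to the Sommerville No.~1.
\end{theorem}

\begin{proof}
The Gram matrix $G=(\nu_i\cdot\nu_j)$ has rank three. Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be its positive eigenvalues. Summing the principal minors of orders one, two, and three, and using Lemma~\ref{lem:lower}, we find
\[
\lambda_1+\lambda_2+\lambda_3=4,\qquad
\sum_{i<j}\lambda_i\lambda_j=\sum_e\sin^2\theta_e,\qquad
\lambda_1\lambda_2\lambda_3=\sum_i\delta_i^2\geq\frac{\Delta^2}{4}\geq2.
\]
Thus $\lambda_1\geq4/3$ and $\lambda_1(4-\lambda_1)^2/4\geq\lambda_1\lambda_2\lambda_3\geq2$. The function $x(4-x)^2/4$ decreases strictly on $[4/3,4]$ and equals $2$ at $x=2$. So $\lambda_1\leq2$, and $\lambda_1=2$ forces $\lambda_2=\lambda_3=1$ and $\Delta^2=8$.

Consider for a moment the case $\Delta^2=8$. By Lemma~\ref{lem:lower} the faces have equal areas, so $\nu_1+\nu_2=-(\nu_3+\nu_4)$. It follows that $\nu_1\cdot\nu_2=\nu_3\cdot\nu_4$, and that $(1,1,-1,-1)$ is an eigenvector of $G$ with eigenvalue $2+2\,\nu_1\cdot\nu_2$. The other two pairings of the faces behave in the same way. So in this case opposite edges have equal dihedral angles, and
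\begin{equation}
\label{eq:eig}
\text{the $\lambda_i$ are the numbers $2-2\cos\theta$ for the three pairs of opposite edges.}
\end{equation}

If $\lambda_1=2$, then by \eqref{eq:eig} the three pairs have angles $\pi/2$, $\pi/3$, and $\pi/3$. So $T$ is similar to the Sommerville No.~1.

If $\lambda_1<2$, then
\[
0<\prod_i(2-\lambda_i)=-8+2\sum_e\sin^2\theta_e-\lambda_1\lambda_2\lambda_3\leq2-2\sum_e\cos^2\theta_e,
\]
which is (P1). If (P2) failed, Lemma~\ref{lem:upper} would give $\Delta^2=8$. But then \eqref{eq:eig} would make every dihedral angle acute, and (P2) would hold after all.
\end{proof}

\section{Plump Tetrahedra}
\label{sec:notile}

Section~\ref{sec:notile} shows that plump tetrahedra do not tile. In each of the three propositions, we suppose that $T$ is plump, fix a tiling by $T$, and reach a contradiction.

\subsection*{The main case}

\begin{prop}
\label{prop:general}
A plump tetrahedron that is neither a tripod nor a zigzag does not tile.
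\end{prop}

\begin{proof}
Call an edge $e$ of $T$ \emph{ordinary} if $\theta_e\neq\pi/2$ and all stars of the same length as $e$ have even valence. We claim that at least four edges are ordinary. If no star has odd valence, then at least five are, by (P2). Otherwise Lemma~\ref{lem:odd} gives $AC=AD$ and $BC=BD$. Each of these four edges is adjacent to an edge of the same length, so by that lemma all stars of these lengths have even valence. The reflection exchanging $C$ and $D$ shows that $\theta_{AC}=\theta_{AD}$ and $\theta_{BC}=\theta_{BD}$, so these angles are acute by (P2). This proves the claim.

Let $w(e)=\pi/3-\theta_e$ if $e$ is ordinary, and let $w(e)=0$ otherwise. On a star with no ordinary edge, $w$ sums to zero. A star with an ordinary edge has even valence $n$, and $n\neq4$ by Lemma~\ref{lem:val4}, so $n\geq6$. Each of its members is ordinary or has angle $\pi/2$. Hence
\[
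\sum_{i=1}^n w(e_i)\geq\sum_{i=1}^n\Bigl(\frac\pi3-\theta_{e_i}\Bigr)=\frac{n\pi}{3}-2\pi\geq0.
\]
By Lemma~\ref{lem:avg}, the angles at the ordinary edges have mean at most $\pi/3$. So do the four smallest of them, contrary to Lemma~\ref{lem:four}.
\end{proof}

\subsection*{Tripods}

\begin{prop}
\label{prop:tripod}
A plump tripod does not tile.
\end{prop}

\begin{proof}
Let $T=OABC$ with $OA=OB=OC=1$. Let the base $ABC$ have angles $\alpha,\beta,\gamma$ and circumradius $\rho$. The apex $O$ lies at height $h=\sqrt{1-\rho^2}$ above the circumcenter, so
\begin{equation}
\label{eq:base}
\cot\theta_{BC}=\frac\rho h\cos\alpha,\qquad
\cot\theta_{AC}=\frac\rho h\cos\beta,\qquad
\cot\theta_{AB}=\frac\rho h\cos\gamma.
\end{equation}
The inner product of the normals to $OAB$ and $OAC$ gives
\begin{equation}
\label{eq:leg}
\cos\theta_{OA}=\sin\theta_{AB}\sin\theta_{AC}\cos\alpha-\cos\theta_{AB}\cos\theta_{AC}.
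\end{equation}
If $\alpha\geq\pi/2$, these formulas give $\theta_{BC}\geq\pi/2$ and $\theta_{OA}>\pi/2$, contrary to (P2). So the base is an acute triangle, and the three dihedral angles along it are acute.

Suppose first that at most one side of the base has length $1$, and let $e$ be a side of length $\ell\neq1$. Every edge of length $\ell$ is a side of the base, and by \eqref{eq:base} it has dihedral angle $\theta_e$. It lies between a face whose other two sides both have length $1$ and a face for which this is false. These two kinds of face alternate around any edge of the tiling of length $\ell$, so the valence is even. Since $\theta_e$ is acute,
\begin{equation}
\label{eq:div}
\theta_e\in\{\pi/3,\ \pi/4,\ \pi/5,\dots\}.
\end{equation}
We now go through the possible numbers of unit sides of the base.

\smallskip
\emph{No unit side.} By \eqref{eq:div} and (P1), all three dihedral angles along the base equal $\pi/3$. By \eqref{eq:base} the base is equilateral. By \eqref{eq:leg}, all edges of length $1$ have dihedral angle $\arccos(1/8)$. This lies strictly between $2\pi/5$ and $\pi/2$, so it does not divide $2\pi$.

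\smallskip
\emph{One unit side.} Say $BC=1$ and $\beta\geq\gamma$. Then $\rho=1/(2\sin\alpha)$, so $h^2/\rho^2=3-4\cos^2\alpha$. By \eqref{eq:div} we have $\theta_{AB},\theta_{AC}\leq\pi/3$. Using \eqref{eq:base} and $(\pi-\alpha)/2\leq\beta<\pi/2$, we get
\[
3-4\cos^2\alpha\leq3\cos^2\beta\leq\tfrac32(1-\cos\alpha)\leq\tfrac32(1-\cos^2\alpha).
\]
This rearranges to $\cos^2\alpha\geq3-4\cos^2\alpha$, which by \eqref{eq:base} says that $\theta_{BC}\leq\pi/4$. The three sides of the base now contribute at least $\frac14+\frac14+\frac12$ to the sum in (P1), a contradiction.

\smallskip
\emph{Two unit sides.} Say $AB=AC=1$ and $BC=b\neq1$. No other edge has length $b$, so $\theta_{BC}$ divides $2\pi$. If $M$ is the midpoint of $BC$, then $\theta_{BC}=\angle OMA$ and $OM=AM=\sqrt{1-b^2/4}<OA$. So $\theta_{BC}>\pi/3$, and being acute, it equals $2\pi/5$. The triangle $OMA$ then gives $4-b^2=1/\sin^2(\pi/5)$, that is, $b^2=2-2/\sqrt5$. Put $\varphi=\theta_{OA}$. By symmetry, the other four unit edges share one dihedral angle $\psi$. Formula \eqref{eq:sph} at $A$ gives
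\[
\cos\varphi=1-\frac{2b^2}{3}=0.2629\ldots,\qquad
\cos\psi=\frac{b}{\sqrt{3(4-b^2)}}=0.3568\ldots,
\]
so $74^\circ<\varphi<75^\circ$ and $69^\circ<\psi<70^\circ$. A star of length $1$ must have valence five. But $2\varphi+3\psi<360^\circ<3\varphi+2\psi$, so no five such angles sum to $360^\circ$.

\smallskip
\emph{Three unit sides.} Here $T$ is regular. Its dihedral angle $\arccos(1/3)$ lies strictly between $\pi/3$ and $2\pi/5$, so it does not divide $2\pi$.
\end{proof}

\subsection*{Zigzags}

\begin{prop}
\label{prop:zigzag}
A plump zigzag does not tile.
\end{prop}

\begin{proof}
The two paths in a zigzag play symmetric roles, so we may take $CA=AD=DB=1$ and $AB=BC=CD=\sqrt t$ with $t<1$. Then
\[
\cos\angle BAC=\frac1{2\sqrt t},\qquad
\cos\angle BAD=\frac{\sqrt t}{2},\qquad
\cos\angle CAD=1-\frac t2.
\]
Put $\varphi=\theta_{AD}$ and $\psi=\theta_{AC}$. The symmetry exchanging $A$ with $D$ and $B$ with $C$ shows that $\theta_{BD}=\psi$, so $\psi$ is acute by (P2). By \eqref{eq:sph},
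\[
\cos\psi=\frac{3t-2}{4\sqrt t\,\sin\angle BAC\,\sin\angle CAD},\qquad
\cos\varphi=\frac12-\frac{(3t-2)(2-t)}{2t(4-t)}.
\]
The first formula gives $t>2/3$, and then the second gives $\varphi>\pi/3$. In a spherical triangle the larger angle faces the larger side, and $\angle BAD>\angle BAC$, so $\psi>\varphi$. Thus
\[
\pi/3<\varphi<\psi<\pi/2.
\]
Every star of length $1$ therefore has valence five. The number $k$ of times that it contains $AD$ is determined by $k\varphi+(5-k)\psi=2\pi$, so it is the same for all these stars. Let $w(AD)=5-k$ and $w(AC)=w(BD)=-k$, and let $w=0$ on the other three edges. Then $w$ sums to zero on every star. Lemma~\ref{lem:avg}, applied to $w$ and to $-w$, gives $5-3k=0$. This is impossible for an integer $k$.
\end{proof}

Propositions~\ref{prop:general}--\ref{prop:zigzag} together give the result of this section.

\begin{theorem}
\label{thm:notile}
No plump tetrahedron tiles space face-to-face, even with reflected copies allowed.
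\end{theorem}

\section{The Best Tetrahedral Tile}
\label{sec:best}

Section~\ref{sec:best} deduces the main theorem and notes where the face-to-face hypothesis enters.

\begin{theorem}
\label{thm:main}
Every tetrahedron of unit volume that tiles space face-to-face, with reflected copies allowed, has surface area at least $2^{11/6}\,3^{2/3}\approx7.413$. Equality holds for the Sommerville No.~1 and for no other such tile.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:som}, the Sommerville No.~1 tiles, and at unit volume its area is $(288\sqrt2)^{1/3}=2^{11/6}\,3^{2/3}$. Let $T$ be a tile of unit volume with at most this area. By Theorem~\ref{thm:notile}, $T$ is not plump. By Theorem~\ref{thm:iso}, it is the Sommerville No.~1.
\end{proof}

\begin{remark}
Theorem~\ref{thm:iso} holds for all tetrahedra. To drop the face-to-face hypothesis from Theorem~\ref{thm:main}, it would therefore be enough to show that a plump tetrahedron admits no tiling of any kind. We do not prove this. The stars of Section~\ref{sec:stars} depend on neighboring tiles sharing whole faces.
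\end{remark}

\end{document}
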